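\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\div}{\operatorname{div}}

\title{A short derivation of the dynamics of leapfrogging vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donati, Hientzsch, Lacave and Miot proved that coaxial vortex rings of thickness $\eps$, placed at mutual distances of order $|\ln\eps|^{-1/2}$, stay localized and follow the leapfrogging system for a rescaled time independent of $\eps$. We give a short proof of their theorem. The supports are confined by one induction on moments, which needs no concentration estimate, and the concentration is read off from the conservation of the total energy. The argument also improves the rates and shows that the localization radius in the original statement is optimal.
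\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the interaction of thin coaxial vortex rings in an ideal incompressible fluid. A ring of radius $r$, thickness $\eps$ and circulation $\gamma$ travels along its axis with speed close to $\gamma L/(4\pi r)$, where, throughout the paper,
\[
L:=|\ln\eps|.
\]
For rings at distance of order $L^{-1/2}$, the differences between these speeds are comparable to the velocities that the rings induce on one another. This balance produces the leapfrogging motion described by Helmholtz. Our purpose is to give a simple proof of the theorem of Donati, Hientzsch, Lacave and Miot \cite{DHLM}, which derives the law of this motion for general initial data.

We write $x=(x_z,x_r)$ for points of $\R^2_+=\R\times(0,\infty)$, and we set $x^\perp=(-x_r,x_z)$ and $K(x)=x^\perp/|x|^2$. With time rescaled by the factor $L$, the potential vorticity of an axisymmetric Euler flow without swirl solves
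\begin{equation}\label{eq:Euler}
\partial_t\omega^\eps+\frac1L\,u^\eps\cdot\nabla\omega^\eps=0,\qquad \div(x_ru^\eps)=0,\qquad \curl u^\eps=x_r\omega^\eps,\qquad \omega^\eps(0)=\omega_0^\eps .
\end{equation}
The expected law for the positions of $N$ rings is
\begin{equation}\label{eq:ODE}
\ddt X_i^\eps=\frac{\gamma}{4\pi X^\eps_{i,r}}\,e_z+\frac{\gamma}{2\pi L}\sum_{j\neq i}K(X_i^\eps-X_j^\eps),\qquad
X_i^\eps(0)=X^\eps_{i,0}:=X^*+\frac{Y_{i,0}}{\sqrt L}.
\end{equation}

\subsection{Main result}

Fix $X^*=(z^*,r^*)\in\R^2_+$ and points $Y_{1,0},\dots,Y_{N,0}\in\R^2$ whose radial components are pairwise distinct. Set
\[
d_0:=\frac14\min_{i\neq j}|Y_{i,0,r}-Y_{j,0,r}|,
\]
with $d_0:=1$ if $N=1$. Given $\gamma\ne0$ and $M_0>0$, we consider initial data such that
\begin{equation}\label{hyp}
\left\{\begin{aligned}
&\omega_0^\eps=\sum_{i=1}^N\omega^\eps_{i,0},\qquad \supp\omega^\eps_{i,0}\subset B(X^\eps_{i,0},\eps),\qquad |\omega_0^\eps|\le\frac{M_0}{\eps^2},\\
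&\omega^\eps_{i,0}\text{ has a definite sign and }\int_{\R^2_+}x_r\,\omega^\eps_{i,0}(x)\dd x=\gamma .
\end{aligned}\right.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{DHLM}}]\label{thm:main}
There are $T_0,\eps_0,C_0>0$, depending only on $X^*$, $(Y_{i,0})$ and $M_0$, with the following property. Let $\eps\in(0,\eps_0]$ and assume \eqref{hyp}. Then \eqref{eq:ODE} has a unique solution on $[0,T_0]$, and the weak solution of \eqref{eq:Euler} splits as $\omega^\eps=\sum_i\omega_i^\eps$, with $\omega_i^\eps\in L^\infty(\R_+\times\R^2_+)$, in such a way that for all $i$ and all $t\in[0,T_0]$:
\begin{enumerate}
\item[(i)] (weak localization)
\[
\Big|\gamma-\int_{B(X_i^\eps(t),\,C_0\frac{\ln L}{L})}x_r\,\omega_i^\eps(t,x)\dd x\Big|\le|\gamma|\,\frac{\ln L}{L};
\]
\item[(ii)] (strong localization)
\[
\supp\omega_i^\eps(t)\subset Q_i:=\Big\{x:\ |x_r-X^\eps_{i,0,r}|\le\frac{d_0}{\sqrt L},\ \ |x_z-z^*|\le1\Big\}.
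\]
\end{enumerate}
\end{theorem}

\subsection{A correction to the limiting system}

The factor $\ln L$ in the radius in (i) comes from a common vertical drift of the rings, which \eqref{eq:ODE} ignores. Define
\[
Z_i^\eps(t):=X_i^\eps(t)+\sigma t\,e_z,\qquad \sigma:=\frac{(N-1)\gamma}{8\pi r^*}\,\frac{\ln L}{L},\qquad \beta:=1+\ln_+\frac1{|\gamma|},
\]
where $\ln_+=\max(\ln,0)$. For fixed $\gamma$, the number $\beta$ is simply a constant. Our proof gives the following sharper statement.

\begin{theorem}\label{thm:sharp}
In the setting of Theorem~\ref{thm:main}, there is $C_1>0$, depending only on $X^*$, $(Y_{i,0})$ and $M_0$, such that for all $i$ and all $t\in[0,T_0]$,
\[
\Big|\gamma-\int_{B(Z_i^\eps(t),\,C_1\beta/L)}x_r\,\omega_i^\eps(t,x)\dd x\Big|\le|\gamma|\,\frac{C_1\beta}{L}.
\]
\end{theorem}

In particular, if $N\ge2$ and if $\gamma$ and $t\in(0,T_0]$ are fixed, a ball of radius $o(\ln L/L)$ centered at $X_i^\eps(t)$ carries a vanishing fraction of the circulation. The order of the radius in (i) is therefore optimal.

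\subsection{Previous results}

In the present regime, particular leapfrogging solutions of the Euler equations were constructed by D\'avila, del Pino, Musso and Wei \cite{DDMW}, and time-periodic ones by Garc\'ia, Hassainia and Hmidi \cite{GHH}. Jerrard and Smets \cite{JS} treated the Gross--Pitaevskii equation. For general data, Butt\`a, Cavallaro and Marchioro studied rings at distances of order one \cite{BCM22} and leapfrogging rings of large radius \cite{BCM25}. The single ring is treated in \cite{BCM00} and, globally in time, in \cite{GJZ}.

To our knowledge, the only proof of Theorem~\ref{thm:main} is the original one. It obtains (i) from two nested bootstrap arguments, a study of the energy of each ring, and an adaptation of Turkington's level set method \cite{Tur}. It then uses (i) to prove (ii) by the method of Marchioro and Pulvirenti \cite{MP}, as refined in \cite{BCM25}. This takes two iteration schemes in the radial direction and one in the vertical direction, followed in each direction by a comparison argument for the outermost fluid particle.

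Another approach to confinement, through moments of high order, is due to Gamblin \cite[Appendix]{ISG}. Cao, Fan and Wang \cite{CFW} recently observed that if one keeps the convolution structure of the moment inequalities, the moments control the whole support. They deduced that the support of a nonnegative planar vorticity grows at most like $t^{1/4}$. We borrow this idea.

\subsection{Strategy of the proof}

The main simplification is that (ii) does not require (i). In any given direction, the planar kernel $K$ can spread a vorticity of one sign and of mass $m$ only over a distance $\OO(\sqrt{mt})$, however this vorticity is distributed. In \eqref{eq:Euler} the effective mass is $|\gamma|/L$, so this distance is $\OO(\sqrt{t/L})$, which is exactly the scale in (ii). The precise statement is Lemma~\ref{lem:moments}, a one-directional variant of the argument of \cite{CFW} that allows a drift and uses neither the center of vorticity nor the moment of inertia. The moments are bounded through the Catalan recursion, familiar from Wigner's semicircle law. This lemma replaces the three iterations and the two particle arguments.

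For (i) we bound the mean of $|\ln(|x-y|/\eps)|$ over pairs of points of a ring by means of the total energy, as is done in another regime in \cite[Section 3]{BCM25}, following \cite{BCM00}. The difficulty here is that the energy of one ring varies by an amount of order $\sqrt L$ as its radius changes. However, the \emph{sum} of the radii is constant up to $\OO(1/L)$, and the separation of the rectangles $Q_i$ prevents the interaction energies from increasing by more than $\OO(1)$. These two remarks suffice, with no second bootstrap and no level sets.

The remaining ingredients are standard, and we use them as in \cite{BCM22,DHLM}: a continuity argument on the supports, the expansion of the Biot--Savart kernel, and Gronwall's lemma for the centers of vorticity. The only results we quote without proof are the classical well-posedness theorem and the classical formula and asymptotics for the Green function.

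\subsection{Organization of the paper}

Section~\ref{sec:WP} states these classical facts and Section~\ref{sec:one} sets up the continuity argument. We prove the concentration of each ring in Section~\ref{sec:weak} and locate the rings in Section~\ref{sec:motion}. In Section~\ref{sec:strong} we confine the supports and conclude. For a fixed $\gamma$, the proof ends there. Appendix~\ref{app} checks that the threshold $\eps_0$ in (i) stays uniform as $\gamma\to0$.

\section{Well-posedness and the Biot--Savart kernel}\label{sec:WP}

From now on we drop the superscript $\eps$. The constants $C$, those implicit in $\OO(\cdot)$, and the threshold $\eps_0$ depend only on $X^*$, $(Y_{i,0})$ and $M_0$. We take $\eps_0$ so small that, for $\eps\le\eps_0$, the closure of $B(X_{i,0},\eps)$ lies in the interior of $Q_i$ and
\[
Q_i\subset Q:=[z^*-1,z^*+1]\times[r^*/2,2r^*].
\]
Then \eqref{hyp} gives $|\gamma|\le2\pi r^*M_0$, and hence $|\gamma|\le|\gamma|\beta\le C$.

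\subsection{The Biot--Savart law}

The velocity is given by
\begin{equation}\label{eq:BS}
u(x)=\frac1{2\pi}\int k(x,y)\,y_r\,\omega(y)\dd y,\qquad k(x,y):=-\frac1{x_r}\big(\nabla_xg(x,y)\big)^\perp,
\end{equation}
where
\[
g(x,y)=\sqrt{x_ry_r}\;F\Big(\frac{|x-y|^2}{x_ry_r}\Big),\qquad F(s)=\int_0^{\pi/2}\frac{\cos2\theta}{\sqrt{\sin^2\theta+s/4}}\dd\theta .
\]
The function $F$ is smooth on $(0,\infty)$, and
\begin{equation}\label{eq:F}
F(s)=-\frac12\ln s+\OO(1),\qquad F'(s)=-\frac1{2s}+\OO(|\ln s|)\qquad\text{as }s\to0 .
\end{equation}
For these facts, see \cite[Section 2 and Lemma 2.1]{GS}.

\begin{lemma}\label{lem:kernel}
For distinct $x,y\in Q$,
\begin{align}
g(x,y)&=-x_r\ln|x-y|+\OO(1),\label{eq:g}\\
\nabla_xg(x,y)&=-x_r\frac{x-y}{|x-y|^2}-\frac{\ln|x-y|}2\,e_r+\OO(1),\label{eq:dg}\\
k(x,y)&=K(x-y)-\frac{\ln|x-y|}{2x_r}\,e_z+\OO(1).\label{eq:k}
\end{align}
\end{lemma}

\begin{proof}
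The quantity $s=|x-y|^2/(x_ry_r)$ is bounded and comparable to $|x-y|^2$. By \eqref{eq:F}, $F(s)=-\ln|x-y|+\OO(1)$ and $sF'(s)=-\frac12+\OO(|x-y|)$. Insert these relations, together with $y_r=x_r+\OO(|x-y|)$, in the definition of $g$ and in
\begin{equation}\label{eq:dgexact}
\nabla_xg=\frac12\sqrt{\frac{y_r}{x_r}}\,F(s)\,e_r+\sqrt{x_ry_r}\;sF'(s)\Big(2\frac{x-y}{|x-y|^2}-\frac{e_r}{x_r}\Big).
\end{equation}
This gives \eqref{eq:g} and \eqref{eq:dg}. Since $e_r^\perp=-e_z$, \eqref{eq:k} follows.
\end{proof}

\subsection{Well-posedness}

We use the following classical result, see \cite{UY} and \cite[Theorem 5.4 and Corollary 5.6]{CS}. It describes the solution considered in \cite{DHLM}.

\begin{proposition}\label{prop:WP}
If $\omega_0$ is bounded and compactly supported in $\R^2_+$, then \eqref{eq:Euler}, with $u$ given by \eqref{eq:BS}, has a unique global weak solution. On bounded time intervals, the field $v:=u/L$ is bounded and log-Lipschitz in space. Its flow $\Phi_t$ consists of homeomorphisms of $\R^2_+$ that preserve $x_r\dd x$, and $\omega(t)=\omega_0\circ\Phi_t^{-1}$.
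\end{proposition}

We set
\[
\omega_i(t):=\omega_{i,0}\circ\Phi_t^{-1},\qquad \mu_i(t):=\gamma^{-1}x_r\,\omega_i(t,x)\dd x,\qquad \mu:=\sum_i\mu_i,\qquad \kappa:=\frac{\gamma}{2\pi L}.
\]
All the $\omega_i$ have the sign of $\gamma$, so $|\omega_i|\le M_0/\eps^2$. Each $\mu_i(t)$ is a probability measure, namely the image of $\mu_i(0)$ under $\Phi_t$. Thus, for smooth $\varphi$,
\begin{equation}\label{eq:transport}
\ddt\int\varphi\dd\mu_i=\int v\cdot\nabla\varphi\dd\mu_i,\qquad v(x)=\kappa\int k(x,y)\dd\mu(y).
\end{equation}
All the functions of time that we differentiate are Lipschitz, and their derivatives are understood almost everywhere. In double integrals, the first measure acts on $x$ and the second on $y$.

\section{One ring in the field of the others}\label{sec:one}

Let $T_0\in(0,1]$. It is fixed in Section~\ref{sec:strong}, and no constant $C$ depends on it. By continuity of the flow, we may define
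\[
T_\eps:=\max\big\{T\in[0,T_0]:\ \supp\mu_i(t)\subset Q_i\ \text{ for all $i$ and all }t\in[0,T]\big\}>0 .
\]
\emph{Until we prove that $T_\eps=T_0$, all statements on the fluid concern times $t\in[0,T_\eps]$.} By the definition of $d_0$,
\begin{equation}\label{eq:sep}
x_r=r^*+\OO(L^{-1/2})\quad\text{and}\quad|x-y|\ge\frac{2d_0}{\sqrt L}\qquad\text{for }x\in Q_i,\ y\in Q_j,\ j\ne i.
\end{equation}
We measure distances within a ring by
\[
\Lambda(x,y):=\ln\frac{|x-y|}{\eps},\qquad\text{so that}\qquad-\ln|x-y|=L-\Lambda(x,y),
\]
and we write $\Lambda_\pm=\max(\pm\Lambda,0)$.

\begin{lemma}\label{lem:field}
For $x\in Q_i$ we have
\begin{equation}\label{eq:neg}
\int\Lambda_-(x,y)\dd\mu_i(y)\le\frac\beta2+C .
\end{equation}
Moreover, $v=\kappa\,K*\mu_i+w_i$ on $Q_i$, where
\begin{equation}\label{eq:w}
|w_{i,r}|\le\frac{C|\gamma|}{\sqrt L},\qquad|w_{i,z}|\le C\Big(|\gamma|+\frac1L\Big).
\end{equation}
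\end{lemma}

\begin{proof}
Let $\rho=\eps\sqrt{|\gamma|}$. The density of $\mu_i$ is at most $2r^*M_0/\rho^2$, and $\Lambda_-\le\beta/2+\ln_+(\rho/|x-y|)$. Since $\int_{\R^2}\ln_+(\rho/|y|)\dd y=\pi\rho^2/2$, we obtain \eqref{eq:neg}.

By \eqref{eq:k} and \eqref{eq:sep}, the rings $j\neq i$ contribute $\OO(|\kappa|\sqrt L)$ to $w_i$. By \eqref{eq:k}, the ring $i$ contributes $\OO(|\kappa|)$ plus a vertical vector of size at most
\[
C|\kappa|\int\big|\ln|x-y|\big|\dd\mu_i(y)\le C|\kappa|\int(L+\Lambda_-)\dd\mu_i(y)\le C|\kappa|(L+\beta).
\]
As $|\gamma|\beta\le C$, this proves \eqref{eq:w}.
\end{proof}

\section{Weak localization}\label{sec:weak}

We introduce the centers of vorticity, the mutual energies, and a measure of the spreading of each ring:
\[
b_i:=\int x\dd\mu_i,\qquad E_{ij}:=\iint g\dd\mu_i\dd\mu_j,\qquad D_i:=\iint x_r\,\Lambda\dd\mu_i\dd\mu_i .
\]
By \eqref{eq:g},
\begin{equation}\label{eq:D}
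D_i=L\,b_{i,r}-E_{ii}+\OO(1).
\end{equation}
The total energy $E=\sum_{i,j}E_{ij}$ is conserved. Indeed, differentiating $g$ along pairs of trajectories and using its symmetry, we find
\begin{equation}\label{eq:E}
\ddt E=2\int v(x)\cdot\Big(\int\nabla_xg(x,y)\dd\mu(y)\Big)\dd\mu(x)=0,
\end{equation}
because the inner integral is orthogonal to $v(x)$ by \eqref{eq:BS}. Fubini's theorem justifies this computation: distinct trajectories never meet, $|\nabla_x g|\le C/|x-y|$, and $v$ and the density of $\mu$ are bounded for fixed $\eps$.

\begin{proposition}\label{prop:conc}
For every $i$, we have $\displaystyle\iint|\Lambda|\dd\mu_i\dd\mu_i\le C\beta$.
\end{proposition}

\begin{proof}
Summing \eqref{eq:D} over $i$ gives
\[
\sum_iD_i=L\sum_ib_{i,r}+\sum_{i\neq j}E_{ij}-E+\OO(1).
\]
We claim that none of the three terms on the right exceeds its initial value by more than $C$. The third is constant. For the first, \eqref{eq:transport}, \eqref{eq:k} and the oddness of $K$ give
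\[
\ddt\,L\sum_ib_{i,r}=\frac\gamma{2\pi}\iint\big(K(x-y)\cdot e_r+\OO(1)\big)\dd\mu\dd\mu=\OO(1).
\]
For the second, let $i\ne j$. By \eqref{eq:g} and \eqref{eq:sep}, $E_{ij}(t)\le\frac{r^*}2\ln L+C$. At time $0$ we have $|x-y|\le C/\sqrt L$ on the supports, so $E_{ij}(0)\ge\frac{r^*}2\ln L-C$. This proves the claim.

At time $0$, any two points of the same ring satisfy $\Lambda\le\ln2$, so $D_i(0)\le C$. Hence $\sum_iD_i(t)\le C$. Since $|\Lambda|=\Lambda+2\Lambda_-$, we conclude from \eqref{eq:neg} that
\[
\frac{r^*}2\sum_i\iint|\Lambda|\dd\mu_i\dd\mu_i\le\sum_iD_i+4r^*\sum_i\iint\Lambda_-\dd\mu_i\dd\mu_i\le C\beta.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:conc}
There are points $a_i=a_i(t)\in Q_i$ such that
\begin{gather}
\mu_i\big(\{|x-a_i|>1/L\}\big)\le\frac1{L-\ln L}\iint\Lambda_+\dd\mu_i\dd\mu_i\le\frac{C\beta}L,\label{eq:tail}\\
|a_i-b_i|+\int|x-b_i|\dd\mu_i\le\frac{C\beta}L.\label{eq:first}
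\end{gather}
\end{corollary}

\begin{proof}
Choose a point $a_i\in\supp\mu_i$ at which the function $y\mapsto\int\Lambda_+(x,y)\dd\mu_i(x)$ does not exceed its mean with respect to $\mu_i$. If $|x-a_i|>1/L$, then $\Lambda(x,a_i)>L-\ln L$, so \eqref{eq:tail} follows from Chebyshev's inequality. Since $Q$ is bounded, we deduce that $|b_i-a_i|\le\int|x-a_i|\dd\mu_i\le C\beta/L$, which gives \eqref{eq:first}.
\end{proof}

\section{Motion of the rings}\label{sec:motion}

\begin{lemma}\label{lem:ODE}
There is $T_X\in(0,1]$, depending only on $X^*$, $(Y_{i,0})$ and $M_0$, such that \eqref{eq:ODE} has a unique solution on $[0,T_X]$. On this interval,
\[
X_i,Z_i\in Q_i,\qquad|\dot X_i|\le C|\gamma|,\qquad2d_0\le\sqrt L\,|X_i-X_j|\le C\quad(j\ne i).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sep}, the right-hand side of \eqref{eq:ODE} is smooth near $\prod_iQ_i$, and on this set it equals $\frac{\gamma}{4\pi r^*}e_z+\OO(|\gamma|/\sqrt L)$. As long as the solution stays in this set, we therefore have
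\[
X_i(t)=X_{i,0}+\frac{\gamma t}{4\pi r^*}e_z+\OO\Big(\frac t{\sqrt L}\Big).
\]
Since $|\gamma|+|\sigma|\le C$, neither $X_i$ nor $Z_i$ can reach $\partial Q_i$ before a time $T_X\ge1/C$. The bounds on $|X_i-X_j|$ follow from this formula and \eqref{eq:sep}.
\end{proof}

\begin{proposition}\label{prop:motion}
If $T_0\le T_X$, then $|b_i-Z_i|\le C\beta/L$ for every $i$.
\end{proposition}

\begin{proof}
Let $\delta(t):=\beta/L+\sum_i|b_i-Z_i|$. Then $1\le\beta\le L\delta$, and $\int|x-Z_i|\dd\mu_i\le C\delta$ by \eqref{eq:first}. By \eqref{eq:transport},
\[
\dot b_i=\kappa\sum_j\iint k\dd\mu_i\dd\mu_j .
\]
We expand $k$ by \eqref{eq:k}. For $j=i$, the odd kernel $K$ contributes nothing, and Proposition~\ref{prop:conc} gives
\[
\iint k\dd\mu_i\dd\mu_i=e_z\iint\frac{L-\Lambda}{2x_r}\dd\mu_i\dd\mu_i+\OO(1)=\frac L{2X_{i,r}}\,e_z+\OO(L\delta),
\]
where we used $Z_{i,r}=X_{i,r}$. For $j\neq i$, the two explicit terms in \eqref{eq:k} are $CL$-Lipschitz on the convex set $Q_i\times Q_j$, by \eqref{eq:sep}. We may thus evaluate them at $(Z_i,Z_j)$ with an error $\OO(L\delta)$. Since $Z_i-Z_j=X_i-X_j$, Lemma~\ref{lem:ODE} and \eqref{eq:sep} yield
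\begin{align*}
\iint k\dd\mu_i\dd\mu_j&=K(X_i-X_j)-\frac{\ln|X_i-X_j|}{2X_{i,r}}\,e_z+\OO(L\delta)\\
&=K(X_i-X_j)+\frac{\ln L}{4r^*}\,e_z+\OO(L\delta).
\end{align*}
Summing over $j$ and multiplying by $\kappa$, we obtain $\dot b_i=\dot X_i+\sigma e_z+\OO(\delta)=\dot Z_i+\OO(\delta)$. Hence $\dot\delta\le C\delta$. As $\delta(0)\le\beta/L+N\eps$, Gronwall's lemma concludes the proof.
\end{proof}

\section{Strong localization}\label{sec:strong}

The confinement of the supports uses only the bounds \eqref{eq:w}. It does not rely on Sections~\ref{sec:weak} and~\ref{sec:motion}.

\subsection{Confinement in one direction}

\begin{lemma}\label{lem:moments}
Fix $i$, $T\in[0,T_\eps]$ and $A>0$. Let $\ell:\R^2\to\R$ be an affine function such that, for all $t\in[0,T]$,
\[
|\ell|\le1\quad\text{and}\quad|\kappa|\,|\nabla\ell|^2+|w_i\cdot\nabla\ell|\le A\qquad\text{on }\supp\mu_i(t).
\]
Then, for all $t\in[0,T]$,
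\[
\max_{\supp\mu_i(t)}\ell^2\le4R(t),\qquad\text{where}\quad R(t):=\max_{\supp\mu_i(0)}\ell^2+2At.
\]
\end{lemma}

\begin{proof}
Let $m_n(t):=\int\ell^{2n}\dd\mu_i$, so that $m_0=1$. For $n\ge1$, \eqref{eq:transport} and the oddness of $K$ give
\[
\dot m_n=n\kappa\iint\big(\ell(x)^{2n-1}-\ell(y)^{2n-1}\big)\,K(x-y)\cdot\nabla\ell\dd\mu_i\dd\mu_i+2n\int\ell^{2n-1}\,w_i\cdot\nabla\ell\dd\mu_i .
\]
For real numbers $p$ and $q$ we have
\[
|p^{2n-1}-q^{2n-1}|\le|p-q|\sum_{h=0}^{2n-2}|p|^h|q|^{2n-2-h}\le2|p-q|\sum_{j=0}^{n-1}p^{2j}q^{2(n-1-j)},
\]
because each term with $h$ odd is at most the average of its two neighbors. Moreover,
\[
|\ell(x)-\ell(y)|\;|K(x-y)\cdot\nabla\ell|\le|\nabla\ell|^2 .
\]
The first term of $\dot m_n$ is therefore at most $2n|\kappa||\nabla\ell|^2\sum_{j=0}^{n-1}m_jm_{n-1-j}$. For the second, $|\ell|\le1$ gives $\int|\ell|^{2n-1}\dd\mu_i\le m_0m_{n-1}$, which is one term of the same sum. Altogether,
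\begin{equation}\label{eq:hierarchy}
\dot m_n\le2An\sum_{j=0}^{n-1}m_j\,m_{n-1-j}.
\end{equation}

The Catalan numbers $c_n=\frac1{n+1}\binom{2n}n$ satisfy $1\le c_n\le4^n$ and, for $n\ge1$, $c_n=\sum_{j=0}^{n-1}c_jc_{n-1-j}$. We show by induction that $m_n\le c_nR^n$ on $[0,T]$. This is true for $n=0$. If it holds for all indices less than $n$, then \eqref{eq:hierarchy} gives
\[
\dot m_n\le2An\,c_nR^{n-1}=\ddt\big(c_nR^n\big).
\]
Since $m_n(0)\le R(0)^n\le c_nR(0)^n$, it holds for $n$. Finally,
\[
\max_{\supp\mu_i(t)}\ell^2=\lim_{n\to\infty}m_n(t)^{1/n}\le4R(t).\qedhere
\]
\end{proof}

\subsection{Conclusion of the proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}}\label{sec:end}

The rectangle $Q_i$ is the set where the two affine functions
\[
\ell(x)=\frac{\sqrt L}{d_0}\,(x_r-X_{i,0,r})\qquad\text{and}\qquad\ell(x)=x_z-z^*
\]
both satisfy $|\ell|\le1$. By \eqref{eq:w}, and because $|\kappa|L\le C$, both fulfill the assumptions of Lemma~\ref{lem:moments} on $[0,T_\eps]$, with a constant $A$ depending only on $X^*$, $(Y_{i,0})$ and $M_0$. If $\eps_0$ is small, both satisfy $\ell^2\le1/16$ on $\supp\mu_i(0)$. Take
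\[
T_0\le\min\Big(T_X,\frac1{32A}\Big).
\]
The lemma then gives $\ell^2\le1/2$ on $\supp\mu_i(t)$ for all $t\le T_\eps$. At time $T_\eps$, each support thus lies at a positive distance from $\partial Q_i$. Since $v$ is bounded, this excludes $T_\eps<T_0$. Hence $T_\eps=T_0$, which is (ii), and all the preceding estimates hold on $[0,T_0]$. The assertion on \eqref{eq:ODE} is part of Lemma~\ref{lem:ODE}.

By \eqref{eq:first} and Proposition~\ref{prop:motion},
\begin{equation}\label{eq:aZ}
|a_i-Z_i|\le\frac{C\beta}L .
\end{equation}
Together with \eqref{eq:tail}, this proves Theorem~\ref{thm:sharp}. Since $|Z_i-X_i|\le C\ln L/L$, Theorem~\ref{thm:sharp} implies (i) as soon as $\ln L\ge C_1\beta$. For a given $\gamma\neq0$ this condition holds for all small $\eps$, and Appendix~\ref{app} shows that it can be dropped. \qed

\appendix

\section{Uniformity for small circulations}\label{app}

The condition $\ln L\ge C_1\beta$ is the only restriction on $\eps$ above that involves $\gamma$. We now prove (i) without it.

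\medskip\noindent\emph{Case 1: $|\gamma|\le1/L$.} Then $|\kappa|L^2\le1$, and $|w_i|\le C/L$ by \eqref{eq:w}. Lemma~\ref{lem:moments} therefore applies, with $A=C$, to $\ell(x)=L\,(x-X_{i,0})\cdot e$ for $e\in\{e_z,e_r\}$, as long as $|\ell|\le1$ on the support. Initially $\ell^2\le L^2\eps^2\le1/16$. After decreasing $T_0$, the continuity argument of Section~\ref{sec:end} shows that $|\ell|\le1$ on $\supp\mu_i(t)$ for all $t\le T_0$. As $|\dot X_i|\le C/L$, the whole support stays within $C/L$ of $X_i(t)$, and (i) follows.

\medskip\noindent\emph{Case 2: $|\gamma|>1/L$.} Then $\beta\le1+\ln L$, so $|a_i-X_i|\le C\ln L/L$ by \eqref{eq:aZ}. By the first inequality in \eqref{eq:tail}, it suffices to show that
\begin{equation}\label{eq:half}
\iint\Lambda_+\dd\mu_i\dd\mu_i\le\frac12\ln L+C .
\end{equation}
Let $f(x):=\kappa\sum_{j\neq i}\int k(x,y)\dd\mu_j(y)$ be the field of the other rings. The definition of $F$ gives $|F''(s)|\le C\int_0^\infty(\theta^2+s)^{-5/2}\dd\theta\le Cs^{-2}$. Differentiating \eqref{eq:dgexact}, we get $|\nabla_xk|\le C|x-y|^{-2}$ on $Q\times Q$. By \eqref{eq:sep}, it follows that $|f|\le C/\sqrt L$ and $|\nabla f|\le C$ on $Q_i$.

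We differentiate $E_{ii}$ as in \eqref{eq:E}. The field of the ring itself drops out by orthogonality, and \eqref{eq:dg} gives
\begin{align*}
\dot E_{ii}&=2\iint f(x)\cdot\nabla_xg\dd\mu_i\dd\mu_i\\
&=\iint\Big[f_r(x)(L-\Lambda)-\big(x_rf(x)-y_rf(y)\big)\cdot\frac{x-y}{|x-y|^2}\Big]\dd\mu_i\dd\mu_i+\OO(1)
=L\int f_r\dd\mu_i+\OO(1).
\end{align*}
In the last step we used the bounds on $f$, Proposition~\ref{prop:conc} and $\beta\le C\sqrt L$. By \eqref{eq:k} and the oddness of $K$, we also have $L\dot b_{i,r}=L\int f_r\dd\mu_i+\OO(1)$. Hence \eqref{eq:D} yields $D_i(t)\le D_i(0)+C\le C$. By \eqref{eq:sep} and Proposition~\ref{prop:conc},
\[
r^*\iint\Lambda\dd\mu_i\dd\mu_i\le D_i+\frac{C\beta}{\sqrt L}\le C .
\]
Since $\Lambda_+=\Lambda+\Lambda_-$, this and \eqref{eq:neg} prove \eqref{eq:half}. \qed

\end{document}
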